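\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}[definition]{Example}

\theoremstyle{plain}
\newtheorem{prop}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{conjecture}[definition]{Conjecture}
\newtheorem{theorem}[definition]{Theorem}

\newcommand{\bbk}{\mathbb K}
\newcommand{\bbc}{\mathbb C}
\newcommand{\bbr}{\mathbb R}
\newcommand{\bbq}{\mathbb Q}
\newcommand{\ofu}{\mathcal O}
\newcommand{\m}{\mathfrak m}
\newcommand{\A}{\mathcal A}
\newcommand{\K}{\mathcal K}
\newcommand{\tke}{T\mathcal K_e}
\newcommand{\tae}{T\mathcal A_e}

\title[Quasi-homogeneity and substantial unfoldings]{A short proof of the characterization of quasi-homogeneity by substantial unfoldings}
\author{Claude}
\date{Autonomous unpublished manuscript}

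\begin{document}

\begin{abstract}
Breva Ribes and Oset Sinha showed that a finitely determined equidimensional map-germ of corank 1, with a minimal stable unfolding or of multiplicity 3, is quasi-homogeneous exactly when it has a substantial unfolding.
We give a short proof of both implications, in which no module of liftable vector fields is computed.
One further dimension count removes the hypothesis of minimality or multiplicity 3.
\end{abstract}

\maketitle

\section{Introduction}

Weighted-homogeneity depends on coordinates, so one would like to recognize it intrinsically.
For a function with an isolated critical point, Saito \cite{saito} proved that suitable coordinates exist precisely when the Milnor and Tjurina numbers agree.
Vosegaard \cite{vosegaard} extended this to isolated complete intersection singularities, and recent criteria for analytic sets in terms of vector fields are given in \cite{lz,ms}.
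For map-germs the numerical approach provides necessary conditions \cite{dm}.

\medskip

Breva Ribes and Oset Sinha \cite{bo} proposed a different test, which extends a notion of Houston \cite{houston}.
A stable unfolding is \emph{substantial} if it has a liftable vector field which preserves the ideal of the parameters and, to first order, multiplies each parameter by a non-zero constant.

\begin{conjecture}[\cite{bo}]\label{conj}
An $\A$-finite complex map-germ whose smallest stable unfolding lies in the nice dimensions has a substantial unfolding if and only if it is quasi-homogeneous.
\end{conjecture}

They proved that the condition is necessary \cite[Theorem 3.7]{bo}.
They also proved that it characterizes quasi-homogeneity for equidimensional germs of corank 1 which have a minimal stable unfolding \cite[Theorem 4.3]{bo} or multiplicity 3 \cite[Theorem 4.4]{bo}.
Their proofs are the only ones we know.
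In the minimal case they start from the linear parts of generators of the liftable vector fields of $A_k$ and compute those of the lowerable ones.
They then identify liftable with logarithmic vector fields and apply the convergent Poincar\'e--Dulac theorem twice.
Multiplicity 3 requires a separate computation, Saito's theorem and a determinacy criterion of Marar and Tari.

\medskip

We prove the three theorems without these ingredients.
The main observation is the following.
The source of an equidimensional germ of corank 1 is a hypersurface
\[
y^r+a_2(X)y^{r-2}+\dots+a_r(X)=0
\]
over the target.
\emph{If $y$ is an eigenfunction of a lowerable vector field, with eigenvalue $c$, then $a_j$ is an eigenfunction of the related liftable vector field, with eigenvalue $jc$.}
Substantiality forces $c\neq0$.
In the minimal case the $a_j$ include a coordinate system, and in these coordinates the germ is weighted-homogeneous.
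Besides linear algebra and Weierstrass preparation we need only Mather's stability criterion and finite determinacy theorem, and the splitting lemma in multiplicity 3.

Several ideas are borrowed.
Passing to the semisimple part of a vector field is the method of \cite{saito}, and is also used in \cite{bo}.
Our proof of necessity follows the lifting scheme of \cite{bo}, which comes from \cite{norw,no}.
The difference is that we prescribe the action on the parameters before lifting, so it does not have to be computed afterwards.
Positivity of the weights in the non-minimal cases is a version of results of Saito \cite[Satz 1.3]{saito} and Scheja and Wiebe \cite[(3.1)]{sw} (see \cite{gs}), and we prove what we need of it.

Section \ref{sec_prelim} fixes the notation and Section \ref{sec_nec} proves necessity.
Section \ref{sec_conv} proves the two characterizations, as Theorems \ref{thm_min} and \ref{thm_three}.
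Its last subsection, on which they do not depend, establishes Conjecture \ref{conj} for all equidimensional germs of corank 1.

\section{Preliminaries}\label{sec_prelim}

Germs are analytic over $\bbk=\bbr$ or $\bbc$, and a hat indicates formal power series.
(Over $\bbr$ one may equally allow $C^\infty$ vector fields and coordinate changes, taking Taylor series in Section \ref{sec_conv}.)
We write $\ofu_n$, $\m_n$ and $\theta_n$ for the local ring of $(\bbk^n,0)$, its maximal ideal and its vector fields.
For $f\colon(\bbk^n,0)\to(\bbk^p,0)$ put $\theta(f)=\ofu_n^p$, $tf(\xi)=df(\xi)$, $wf(\eta)=\eta\circ f$ and
\[
\tae f=tf(\theta_n)+wf(\theta_p),\qquad \tke f=tf(\theta_n)+f^*\m_p\,\theta(f).
\]
The germ is $\A$-finite, respectively $\K$-finite, if the corresponding space has finite codimension.
It is stable if $\tae f=\theta(f)$.
Identifying $\bbk^p$ with the constant vector fields, we set
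\[
M(f)=\theta(f)/\tae f,\qquad N(f)=M(f)/\m_pM(f)=\theta(f)/(\tke f+\bbk^p).
\]

An $m$-parameter unfolding of $f$ is a germ $F(x,\lambda)=(f_\lambda(x),\lambda)$ with $f_0=f$.
Its target coordinates are $(X,\Lambda)$ and its initial velocities are $v_k=\partial f_\lambda/\partial\lambda_k|_{\lambda=0}$.
We use two classical results of Mather \cite{mather}; see also \cite{mn}.
\begin{itemize}
\item $F$ is stable if and only if $v_1,\dots,v_m$ span $N(f)$. In particular, $f$ is stable if and only if $N(f)=0$.
\item An $\A$-finite germ is $\K$-finite and finitely determined: for some $k$, it is $\A$-equivalent to every germ with the same $k$-jet.
\end{itemize}
If $F$ is stable, multiplying $\theta(F)=\tae F$ by the components of $F$ gives
\begin{equation}\label{eq_stable}
F^*\m_{p+m}\,\theta(F)\subseteq tF(\theta_{n+m})+wF(\m_{p+m}\theta_{p+m}).
\end{equation}

\begin{definition}
Vector fields $\xi\in\theta_n$ and $\eta\in\theta_p$ are \emph{$f$-related} if $tf(\xi)=\eta\circ f$.
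Then $\xi$ is called \emph{lowerable} and $\eta$ \emph{liftable}.
A stable germ is \emph{minimal} if all its liftable vector fields vanish at $0$.

The germ $f$ is \emph{weighted-homogeneous} if the Euler vector fields $\sum w_ix_i\partial_{x_i}$ and $\sum d_jX_j\partial_{X_j}$ are $f$-related for some positive integers $w_i,d_j$.
It is \emph{quasi-homogeneous} if it is $\A$-equivalent to such a germ.
\end{definition}

\begin{definition}
A liftable vector field $\eta$ of a stable unfolding $F$ is \emph{projectable} if it preserves the ideal $\m_\Lambda=\langle\Lambda_1,\dots,\Lambda_m\rangle$.
Its \emph{parameter matrix} is then the constant matrix $C$ given by
\[
\eta(\Lambda_l)\equiv\sum_kC_{lk}\Lambda_k \pmod{\m_\Lambda\m_{p+m}}.
\]
The unfolding is \emph{weakly substantial} if some such $C$ is invertible, and \emph{substantial} if some such $C$ is invertible and diagonal.
\end{definition}

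The two notions agree when $m=1$.
Neither is affected by a change of the coordinates $x$ and $X$.

To an $f$-related pair $(\xi,\eta)$ we attach the operator $Lv=(d\eta\circ f)v-\xi(v)$ on $\theta(f)$.
By the chain rule,
\begin{gather*}
L(tf(\xi'))=tf([\xi',\xi]),\qquad L(\eta'\circ f)=[\eta',\eta]\circ f,\\
L((h\circ f)v)=(h\circ f)Lv-(\eta(h)\circ f)v\quad\text{for }h\in\ofu_p.
\end{gather*}
So $L$ acts on $M(f)$, and also on $N(f)$ if $\eta(0)=0$.
The next two lemmas are standard.

\begin{lemma}\label{lem_vanish}
If $f$ is finite, $\A$-finite and not stable, then $f$-related vector fields $\xi,\eta$ vanish at the origin.
\end{lemma}

\begin{proof}
On the non-zero finite-dimensional space $M(f)$, multiplication by $\eta_j=\eta(X_j)$ is the commutator $[X_j,L]$, so it has trace zero.
Its only eigenvalue is $\eta_j(0)$, whence $\eta(0)=0$.
Now $\xi$ acts on $\ofu_n/f^*\m_p\ofu_n$, and the same argument applies to $\xi_i=[\xi,x_i]$.
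\end{proof}

\begin{lemma}\label{lem_jordan}
Let $\xi$ be a vector field vanishing at $0$.
The semisimple parts of the operators induced by $\xi$ on the spaces $\ofu_n/\m_n^k$ define a formal vector field $\xi_S$.
Each eigenvector of $\xi_S$ in $\m_n/\m_n^2$ lifts to an eigenfunction in $\hat\m_n$.
If two vector fields vanishing at $0$ are related by a map-germ, so are their semisimple parts.
\end{lemma}

\begin{proof}
A linear map which intertwines two operators preserves their generalized eigenspaces over $\bbc$, so it intertwines their semisimple parts.
This proves compatibility for varying $k$, and also the last claim.
By the Leibniz rule, eigenvalues add when generalized eigenvectors are multiplied, so $\xi_S$ is a derivation.
By semisimplicity, the maps $\m_n/\m_n^{k+1}\to\m_n/\m_n^k$ are surjective on each eigenspace, so eigenvectors lift.
\end{proof}

\section{A necessary condition for weighted-homogeneity}\label{sec_nec}

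Let $f\colon(\bbk^n,0)\to(\bbk^p,0)$ be $\K$-finite, and choose a basis of $N(f)$ consisting of monomial vector fields $\bar f^k=x^{\alpha_k}\partial_{X_{j_k}}$.

\begin{definition}
An unfolding with $\dim N(f)$ parameters is \emph{standard} if $v_k=\bar f^k$ in $N(f)$ for all $k$.
As in \cite{bo}, a weighted-homogeneous $f$ has \emph{good weights} if $d_{j_k}\neq\langle w,\alpha_k\rangle$ for all $k$.
\end{definition}

Standard unfoldings are stable.
They include those considered in \cite[Theorem 3.7]{bo}, namely
\begin{equation}\label{eq_form}
\Big(f(x)+\sum_k\Big(\lambda_k+\sum_s\lambda_sq_k^s(f(x),\lambda)\Big)\bar f^k(x),\ \lambda\Big),\qquad q_k^s(0,0)=0.
\end{equation}

\begin{theorem}\label{thm_nec}
Let $f$ be $\K$-finite and weighted-homogeneous with good weights.
Then every stable unfolding $F$ of $f$ is weakly substantial, and every standard one is substantial.
\end{theorem}

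\begin{proof}
Let $\xi,\eta$ be the Euler vector fields of $f$.
Then $L\bar f^k=(d_{j_k}-\langle w,\alpha_k\rangle)\bar f^k$, so $L$ is invertible on $N(f)$.
The $v_k$ define a surjection $\bbk^m\to N(f)$.
Splitting it and taking the identity on its kernel, we lift $L$ to an invertible matrix $C$:
\begin{equation}\label{eq_C}
Lv_k=\sum_lC_{lk}v_l\quad\text{in }N(f).
\end{equation}
If $F$ is standard, $C$ is diagonal.
It remains to realize $C$ as a parameter matrix.

Put $\tilde\xi=\xi+\sum C_{lk}\lambda_k\partial_{\lambda_l}$ and $\tilde\eta=\eta+\sum C_{lk}\Lambda_k\partial_{\Lambda_l}$.
The difference $\tilde\eta\circ F-tF(\tilde\xi)$ vanishes on $\lambda=0$ and its last $m$ components are zero, so
\[
\tilde\eta\circ F-tF(\tilde\xi)=\sum_k\lambda_k\,(g_k,0).
\]
Differentiating in $\lambda_k$ gives $g_k(x,0)=Lv_k-\sum_lC_{lk}v_l$, which lies in $\tke f+\bbk^p$ by \eqref{eq_C}.
Since the parameters are components of $F$, it follows that $(g_k,0)\in\tke F+(\bbk^p\times0)$.
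By \eqref{eq_stable} we can write $(g_k,0)=\eta^k\circ F-tF(\xi^k)$ with $\eta^k(0)\in\bbk^p\times0$.
Then $\tilde\eta-\sum\Lambda_k\eta^k$ is $F$-related to $\tilde\xi-\sum\lambda_k\xi^k$, is projectable, and has parameter matrix $C$.
\end{proof}

\section{Equidimensional germs of corank 1}\label{sec_conv}

Let $f\colon(\bbk^n,0)\to(\bbk^n,0)$ be $\A$-finite of corank 1.
Its multiplicity $r=\dim\ofu_n/f^*\m_n\ofu_n$ is finite and at least 2.
Call $y\in\hat\m_n$ a \emph{fibre coordinate} if $dy(0)$ is non-zero on $\ker df(0)$.
Then $(f,y)$ embeds the source as a smooth formal hypersurface of $\bbk^n\times\bbk$, which meets the last axis with multiplicity $r$.
By Weierstrass preparation, this hypersurface has a unique equation
\[
W(X,T)=T^r+a_1(X)T^{r-1}+\dots+a_r(X),\qquad a_j\in\hat\m_n.
\]
Its smoothness means that $da_r(0)\neq0$.
A fibre coordinate of an unfolding of $f$ restricts to one of $f$, and the polynomial $W$ restricts accordingly.

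\begin{lemma}\label{lem_key}
If $\xi,\eta$ are $f$-related formal vector fields and $\xi(y)=cy$ with $c\in\bbk$, then $\eta(a_j)=jc\,a_j$ for all $j$.
\end{lemma}

\begin{proof}
The vector field $\eta+cT\partial_T$ is tangent to the hypersurface, so $W$ divides
\[
(\eta+cT\partial_T)(W)-rc\,W=\sum_{j=1}^r(\eta(a_j)-jc\,a_j)\,T^{r-j}.
\]
This polynomial has degree less than $r$ in $T$, so it is zero.
\end{proof}

Replacing $y$ by $y+(a_1\circ f)/r$ makes $a_1=0$.
By the lemma, this preserves an equation $\xi(y)=cy$.
From now on we assume $a_1=0$ and write $a=(a_2,\dots,a_r)$.
The next lemma compares $f$ with $a$, and is an elementary relative of Damon's theorem \cite{damon}.

\begin{lemma}\label{lem_a}
The following hold for any fibre coordinate.
\begin{enumerate}
\item[(i)] $N(f)\cong\operatorname{coker}da(0)$.
\item[(ii)] The formal map $a$ is $\K$-finite.
\item[(iii)] If $f$ has a minimal stable unfolding, then $da(0)$ is injective.
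\item[(iv)] If $f$ is weighted-homogeneous, then it has good weights.
\end{enumerate}
\end{lemma}

\begin{proof}
A formal vector field $v$ along $f$ lies in $tf(\hat\theta_n)$ exactly when $(v,b)$ is tangent to $W=0$ for some function $b$.
Moreover, some $\partial_{X_i}W$ is a unit.
Hence $v\mapsto\sum v_i\,\partial_{X_i}W$ induces an isomorphism
\[
\hat\theta(f)/tf(\hat\theta_n)\cong\hat\ofu_n[T]/\langle W,\partial_TW\rangle,
\]
which takes $\eta\circ f$ to $\sum_j\eta(a_j)T^{r-j}$.
Modulo $I=\langle a_2,\dots,a_r\rangle$, the right-hand side is free over $\hat\ofu_n/I$ with basis $T^{r-2},\dots,T,1$.
So $\hat\theta(a)/\tke a$ is a quotient of the completion of the finite-dimensional module $M(f)$, which proves (ii).
Modulo the maximal ideal of the target we get
\begin{equation}\label{eq_K}
\theta(f)/\tke f\cong\bbk[T]/\langle T^{r-1}\rangle=\bbk^{r-1},
\end{equation}
where a constant vector field $e$ corresponds to $da(0)e$.
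This proves (i).

By (i), the rank of $da(0)$ does not depend on $y$.
So it suffices to prove injectivity for the minimal unfolding $F$ and then restrict.
If a constant $e$ lies in $\tke F$, then \eqref{eq_stable} gives $e=tF(\xi)+\eta\circ F$ with $\eta(0)=0$.
Thus $e-\eta$ is liftable, and $e=0$ by minimality.
This proves (iii).

For (iv), take $y$ weighted-homogeneous of some degree $c>0$, starting from one of the source coordinates.
By Lemma \ref{lem_key}, $W$ has degree $rc$.
So \eqref{eq_K} sends $x^\alpha\partial_{X_j}$ to an element of degree $\langle w,\alpha\rangle+rc-d_j$.
If this element is non-zero, its degree is at most $(r-2)c$, and therefore $d_j>\langle w,\alpha\rangle$.
\end{proof}

Given coordinates with rational weights of any sign, we say that a series \emph{has degree $j$} if all its monomials have weighted degree $j$.

\begin{lemma}\label{lem_qh}
Suppose that the target has formal coordinates with positive rational weights in which each $a_j$ has degree $j$.
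Then $f$ is quasi-homogeneous.
\end{lemma}

\begin{proof}
Give $T$ weight 1, so that $W$ is a polynomial of degree $r$.
Some $X_i$ occurs in its linear part.
As the weights are positive, $X_i$ occurs in no other monomial of $W$.
Solving $W=0$ for $X_i$, we see that the other $n$ variables are formal coordinates on the source, in which $f$ is a weighted-homogeneous polynomial map $P$.
Truncating the two coordinate changes gives germs $\A$-equivalent to $f$ which agree with $P$ to arbitrarily high order.
By finite determinacy, $f$ is $\A$-equivalent to $P$.
\end{proof}

If $f$ is stable, then $a$ is part of a coordinate system by Lemma \ref{lem_a}(i), so $f$ is quasi-homogeneous.
For the other germs we use substantiality, in the following form.

\begin{prop}\label{prop_weights}
Suppose that $f$ is not stable and has a weakly substantial stable unfolding $F$.
Then there are a fibre coordinate and formal target coordinates $(u,z)$ with rational weights such that each $a_j$ has degree $j$, and $u$ consists of those $a_j$ with $da_j(0)\neq0$.
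\end{prop}

\begin{proof}
Let $\xi,\eta$ be $F$-related, with $\eta$ projectable and with invertible parameter matrix.
They restrict to $f$-related vector fields on $\lambda=0$ and $\Lambda=0$, so they vanish at the origin by Lemma \ref{lem_vanish}.
By Lemma \ref{lem_jordan}, $\xi_S$ and $\eta_S$ are $F$-related, and $\eta_S$ restricts on $\Lambda=0$ to the semisimple part of the restriction of $\eta$.
Like $\eta$, the field $\eta_S$ acts invertibly on the subspace $V$ of the cotangent space spanned by the $d\Lambda_k$.

In the cotangent space of the source, the components of $F$ span a $\xi_S$-invariant hyperplane.
It has an invariant complement, so Lemma \ref{lem_jordan} gives a fibre coordinate $y$ of $F$ with $\xi_S(y)=cy$.
By Lemma \ref{lem_key}, the coefficients $A_2,\dots,A_r$ of its polynomial satisfy $\eta_S(A_j)=jc\,A_j$.

By Lemma \ref{lem_a}(i), the $dA_j(0)$ are linearly independent because $F$ is stable, and they are dependent modulo $V$ because $f$ is not.
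So their span contains a non-zero element of $V$.
If $c$ were zero, $\eta_S$ would annihilate that element.
Hence $c\neq0$.

Let $\delta$ be the restriction of $\eta_S/c$ to $\Lambda=0$, so that $\delta(a_j)=ja_j$ for $a_j=A_j|_{\Lambda=0}$.
The non-zero $da_j(0)$ have distinct eigenvalues, so they are independent.
By Lemma \ref{lem_jordan}, the corresponding $a_j$ extend over $\bbc$ to a coordinate system $(u,z)$ of eigenfunctions of $\delta$.
If $\bbk=\bbr$, we take the $z_i$ real or in conjugate pairs.

We make the weights rational by a familiar device.
Choose a $\bbq$-linear map $\varphi\colon\bbr\to\bbq$ with $\varphi(1)=1$, and give a coordinate with eigenvalue $\omega$ the weight $\varphi(\operatorname{Re}\omega)$.
Every monomial of $a_j$ then has degree $\varphi(j)=j$.
Conjugate coordinates receive the same weight, so they may be replaced by their real and imaginary parts.
\end{proof}

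\subsection{Germs with a minimal stable unfolding}

\begin{theorem}\label{thm_min}
Let $f\colon(\bbk^n,0)\to(\bbk^n,0)$ be $\A$-finite of corank 1, and suppose that it has a minimal stable unfolding.
The following are equivalent:
\begin{enumerate}
\item $f$ is quasi-homogeneous.
\item Some stable unfolding of $f$ is substantial.
\item In suitable coordinates, every standard unfolding of $f$, and so every unfolding \eqref{eq_form}, is substantial.
\item All stable unfoldings of $f$ are weakly substantial.
\item Some stable unfolding of $f$ is weakly substantial.
\end{enumerate}
In {\rm(3)}, any coordinates in which $f$ is weighted-homogeneous will do.
\end{theorem}

\begin{proof}
By Theorem \ref{thm_nec} and Lemma \ref{lem_a}(iv), (1) implies (3) and (4).
Since the unfoldings \eqref{eq_form} are stable, we have $(3)\Rightarrow(2)\Rightarrow(5)$ and $(4)\Rightarrow(5)$.
None of this uses minimality.

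Assume (5), with $f$ not stable, and apply Proposition \ref{prop_weights}.
By Lemma \ref{lem_a}(iii) there are no coordinates $z$.
So all weights lie in $\{2,\dots,r\}$, and Lemma \ref{lem_qh} gives (1).
\end{proof}

The unfoldings in (2), (4) and (5) may have any number of parameters.
The choice of coordinates in (3) is implicit in \cite[Theorem 4.3]{bo}, where this item is deduced from the theorem on weighted-homogeneous germs.
It cannot be omitted.

\begin{example}
Let $f(x,y)=(x,t^5+xt)$ with $t=y+y^2$.
This germ is $\A$-finite \cite{rieger}, and it is weighted-homogeneous in $(x,t)$ with weights $(4,1)$ and degrees $(4,5)$.
Omitting the factor $\partial_{X_2}$, a basis of $N(f)$ is $t^2,t^3$.
In $N(f)$ we have $y^2=t^2-2t^3$ and $y^3=t^3$.
So the minimal stable unfolding
\[
F=(x,\ t^5+xt+\lambda_1y^2+\lambda_2y^3,\ \lambda_1,\lambda_2)
\]
has the form \eqref{eq_form} in the coordinates $(x,y)$.

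Take a projectable liftable vector field of $F$.
Differentiating its lifting equation at $\lambda=0$ shows that its parameter matrix $C$ satisfies \eqref{eq_C}, where $L$ belongs to the restricted pair $(\xi,\eta)$.
The field $\eta$ is tangent to the discriminant $t\mapsto(-5t^4,-4t^5)$, and it determines $\xi$.
Hence $(\xi,\eta)$ is a constant multiple of the Euler pair plus terms of weight at least 2, and those terms act trivially on $N(f)$.
Thus $L$ is a multiple of $\operatorname{diag}(3,2)$ in the basis $t^2,t^3$.
As $t^2-2t^3$ is not an eigenvector of this matrix, $C$ is diagonal only if it is zero.
So $F$ is not substantial.
\end{example}

\subsection{Germs of multiplicity 3}

Here the coordinates $z$ may be present, and their weights have to be made positive.

\begin{theorem}\label{thm_three}
Conditions {\rm(1)--(5)} are also equivalent for an $\A$-finite germ $f\colon(\bbk^n,0)\to(\bbk^n,0)$ of corank 1 and multiplicity 3.
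In particular, for such a germ $f=(x,y^3+q(x)y)$, quasi-homogeneity is equivalent to the substantiality of $(x,y^3+(q(x)+\lambda)y,\lambda)$, and also to that of all 1-parameter stable unfoldings.
\end{theorem}

\begin{proof}
The second statement follows from the first, because the displayed unfolding is stable and the two notions of substantiality agree for one parameter.
For the first, only $(5)\Rightarrow(1)$ with $f$ not stable remains.

Take $(u,z)$ as in Proposition \ref{prop_weights}.
Since $da_3(0)\neq0$ and $f$ is not stable, exactly one of the $a_j$ is not among the $u$.
Call it $h\in\hat\m_n^2$, and let $d>0$ be its degree.
By Lemma \ref{lem_a}(ii), $h(0,z)$ is $\K$-finite.

Choose a non-singular principal submatrix of the Hessian of $h(0,z)$ at $0$ whose size is the rank of the Hessian.
Write $z=(z',z'')$, where $z'$ indexes this submatrix.
By the splitting lemma with parameters, we can replace $z'$, keeping $u$ and $z''$, so that
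\[
h=Q(z')+g(u,z''),
\]
where $Q$ is a non-degenerate quadratic form and $g_0=g(0,z'')$ has order at least 3.
The Euler vector field of the old coordinates multiplies $h$ by $d$, and each $u_i$ and $z_i''$ by its weight.
Setting $z'=0$ in the first of these equations shows that $g$ has degree $d$.
Give the new coordinates $z'$ weight $d/2$.
By Lemma \ref{lem_qh}, it suffices to show that the weights $w_i$ of the coordinates $z''$, if there are any, are positive.

As $g_0$ is $\K$-finite, its gradient does not vanish identically on any coordinate axis.
So for each $i$ it contains a monomial $(z_i'')^kz_l''$, possibly with $l=i$.
Here $k\geq2$ and $kw_i+w_l=d$.
Suppose that the least weight $w_-$ is not positive, and let $w_+$ be the greatest.
The relation for $w_-$ gives $w_+\geq d-2w_->0$.
The relation for $w_+$ then gives $w_-\leq d-2w_+\leq4w_--d$.
Thus $3w_-\geq d>0$, a contradiction.
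\end{proof}

\subsection{Germs of arbitrary multiplicity}

For the general case we need two height bounds in a Noetherian local ring \cite[Theorems 13.5 and 13.10]{matsumura}.
A proper ideal with $\nu$ generators has height at most $\nu$.
If $s\leq\mu$, the $s\times s$ minors of an $s\times\mu$ matrix with entries in the maximal ideal generate an ideal of height at most $\mu-s+1$.

\begin{theorem}
Conditions {\rm(1)--(5)} are equivalent for every $\A$-finite germ $f\colon(\bbk^n,0)\to(\bbk^n,0)$ of corank 1.
\end{theorem}

\begin{proof}
Again assume (5) with $f$ not stable, and take $(u,z)$ as in Proposition \ref{prop_weights}.
Let $h_1,\dots,h_s$ be the restrictions to $u=0$ of the $a_j$ which are not among the $u$.
They have order at least 2 and positive degrees; let the greatest degree be $d$, attained by $h_s$.
If $s=1$, the proof of Theorem \ref{thm_three} applies unchanged, so let $s\geq2$.
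By Lemma \ref{lem_a}(ii), the ideal $J\subset\bbk[[z]]$ generated by the $h_i$ and the $s\times s$ minors of $(\partial h_i/\partial z_l)$ has finite codimension.

Let $Z_-$ and $Z_+$ be the coordinate subspaces spanned by the $z$-axes of weight $\leq0$ and $\geq d$ respectively, and let $\mu$ and $\nu$ be their dimensions.
All the $h_i$ vanish on both, for reasons of degree.
By Lemma \ref{lem_qh} it is enough to rule out $\mu\geq1$.

On $Z_-$, the derivative $\partial h_s/\partial z_l$ vanishes unless $z_l$ has weight $\geq d$.
So the restriction of $J$ to $Z_-$ lies in a proper ideal with $\nu$ generators, and $1\leq\mu\leq\nu$.

On $Z_+$, the derivative $\partial h_i/\partial z_l$, which has no constant term, vanishes unless $z_l$ has weight $\leq0$.
So the restriction of $J$ to $Z_+$ is generated by the $s\times s$ minors of an $s\times\mu$ matrix.
It has height $\nu\geq1$.
Hence $s\leq\mu$ and $\nu\leq\mu-s+1<\mu$, a contradiction.
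\end{proof}

\end{document}
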